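\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\calS{\mathcal S}
\def\calF{\mathcal F}
\def\calO{\mathcal O}
\def\SL{\mathrm{SL}}
\def\lk{\mathrm{lk}}
\def\vphi{\varphi}
\def\hab{\widehat{\BZ[q]}}
\def\hL{\widehat\Lambda}
\def\sD{\mathsf D}
\def\sT{\mathsf T}
\def\fj{\mathfrak j}
\def\fl{\mathfrak l}
\def\la{\langle}
\def\ra{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title[The image of the skein module in the Habiro ring]{The image of the
skein module in the Habiro ring need not be finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}
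\thanks{{\em Key words and phrases}: skein module, Habiro ring, WRT invariant,
homology sphere, hyperbolic 3-manifold, splice, finite generation.}

\begin{abstract}
Garoufalidis and L\^e mapped the Kauffman bracket skein module of an integer
homology sphere to the Habiro ring, proved that the image has finite rank, and
asked whether it is finitely generated. We show that for infinitely many
hyperbolic homology spheres it is not, even over $\BQ[q^{\pm1/4}]$. We also show
that for the splice of two trefoils finite generation fails locally at every
root of unity, so that it cannot be restored without inverting all cyclotomic
polynomials.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

\subsection{Skein modules, the Habiro ring and finite generation}

Put $A=q^{1/4}$ and $\Lambda=\BZ[A^{\pm1}]$, and let
\[
\hab=\varprojlim \BZ[q]/((q;q)_n),\qquad
\hL=\hab\otimes_{\BZ[q^{\pm1}]}\Lambda
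\]
be the Habiro ring~\cite{H1} and its extension by $A$. Let $M$ be an integer
homology 3-sphere (ZHS) with Kauffman bracket skein module $\calS(M)$. Building
on Habiro's unification of the Witten--Reshetikhin--Turaev (WRT)
invariants~\cite{H2}, Garoufalidis and L\^e constructed a $\Lambda$-linear map
\[
\vphi_M:\calS(M)\longrightarrow\hL
\]
and proved that its image $V_M$ has finite rank~\cite[Thm.1.1]{GL}. In other
words, $V_M$ becomes finitely generated once all nonzero polynomials are
inverted. This rests on the finiteness theorem for skein modules, for which
see~\cite{GJS,BD,Be}. The module $V_M$ is the natural home of the descendants
in the Quantum Modularity Conjecture, and one would like to control it without
denominators. Accordingly, \cite[Question 1.2]{GL} asks, with hyperbolic
manifolds in view, whether $V_M$ is finitely generated over $\Lambda$.

The closest earlier results concern $\calS(M)$ itself.
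Detcherry--Kalfagianni--Sikora~\cite{DKS} showed that $\calS(M)\otimes\BQ$ is
finitely generated for the $1/b$ surgeries on $4_1$, and that it is not when
$M$ has infinitely many $\SL_2(\BC)$-characters. A closed manifold whose
completed skein module has smaller rank than its generic skein module appears
in~\cite{Perv}. Negative results of this kind do not pass to $V_M$. The map
$\vphi_M$ kills all torsion and its kernel is not known in general; indeed,
outside homology spheres, the WRT invariants can miss even generic skein
classes~\cite{Ki}. To show that $V_M$ is large one has to prove something
about the invariants themselves.

\subsection{Our results}

Our first theorem answers the finite generation question.

\begin{theorem}
\label{thm.hyp}
There are infinitely many hyperbolic ZHS $M$ such that $V_M$ is not finitely
generated over $\Lambda$. Moreover, for these manifolds $V_M\otimes_\Lambda R$
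is not finitely generated over $R=\BQ[A^{\pm1},1/g]$ for any $g\in\BZ[q]$ with
$g(1)\neq0$.
\end{theorem}

One may then ask which denominators are needed to make $V_M$ finitely generated
for all $M$. Our second theorem shows that every cyclotomic polynomial is
needed, already for a single manifold.

\begin{theorem}
\label{thm.splice}
Let $M$ be the splice of two trefoils of the same handedness. For every
cyclotomic polynomial $\Phi(A)$, the module
$V_M\otimes_\Lambda\BQ[A]_{(\Phi)}$ is not finitely generated over the local
ring $\BQ[A]_{(\Phi)}$. Consequently, if $\BQ[A^{\pm1}]\subset R\subset\BQ(A)$
is a ring over which $V_M\otimes_\Lambda R$ is finitely generated, then $1-q^n$
is a unit of $R$ for every $n\geq1$.
\end{theorem}

The same holds for $M\#Y$ with $Y$ any ZHS, since $V_{M\#Y}$ contains
$\vphi_Y(\emptyset)V_M\cong V_M$.

We have no explicit formula for the invariants of the manifolds of
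Theorem~\ref{thm.hyp}, and we do not use Witten's asymptotic expansion
conjecture. We use instead the following comparison theorem. Write $Z_r(M,x)$
for the value of $\vphi_M(x)$ at
\[
A_r=-e^{\pi i/2r},\qquad r\geq3.
\]
All estimates are as $r\to\infty$, and their constants may depend on everything
but $r$.

\begin{theorem}
\label{thm.compare}
Let $J$ be a knot in a ZHS $Y$ with a Seifert surface $F$ such that
$\pi_1(F)\to\pi_1(Y)$ is trivial, and let $Y_b$ be the result of $-1/b$ surgery
on $J$. Suppose that $Z_r(Y,L)=O(r^d)$ for every framed link $L$. Then there are
a finite disjoint union $G$ of handlebodies in $Y\setminus J$ and a skein
$y\in\calS(G)\otimes\BQ$ such that
\[
Z_r(Y_b,y\cup L)=Z_r(Y,L)+O(r^{d-1})
\]
for every integer $b$ and every framed link $L\subset Y\setminus(J\cup G)$.
\end{theorem}

Informally, $y$ suppresses the flat connections of $Y_b$ that do not come from
$Y$. For $Y=S^3$ this is in the spirit of Rozansky's contribution of the trivial
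connection~\cite{Ro}. We apply the theorem to the connected sum of two
Poincar\'e spheres, where the leading coefficients of $Z_r$ have unbounded
denominators. Asymptotics were used earlier to prove linear independence of
quantum invariants by Gilmer--Masbaum~\cite{GM} and by Wheeler~\cite{Wh}.
Theorem~\ref{thm.splice} is proved differently, from a $q$-difference equation,
the divergence of an Ohtsuki series and, following an idea of~\cite{DKS}, the
action of the character ring on skein modules at roots of unity.

All our examples are Haken, and the one in Theorem~\ref{thm.splice} is
toroidal. We leave the following open.

\begin{question}
Does the conclusion of Theorem~\ref{thm.splice} hold for some hyperbolic ZHS?
Is $V_M$ finitely generated when $M$ is irreducible and not Haken?
\end{question}

\section{Basics}

\subsection{Skein theory}
\label{sub.skein}

We use the notation
\[
v=A^2,\quad h=A+1,\quad \delta=-v-v^{-1},\quad \{n\}=v^n-v^{-n},\quad
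[n]=\{n\}/\{1\}.
\]
Note that $\delta+2\in h^2\Lambda$. All links are framed. For a polynomial $f$
and a knot $K$, the skein $f(K)$ is defined by letting $K^j$ be the $j$-th
parallel of $K$. The Chebyshev polynomials are given by
$T_m(X+X^{-1})=X^m+X^{-m}$ and $S_m(X+X^{-1})=X^m+X^{m-2}+\dots+X^{-m}$.

For an oriented 3-manifold $W$ and a field $\Bbbk\subset\BC$ we write
$\calS_\Bbbk(W)=\calS(W)\otimes_\BZ\Bbbk$. For $\zeta\in\BC^\times$ we write
$\calS_\zeta(W)=\calS_\BC(W)/(A-\zeta)$. Let $\calO(\pi)$ be the coordinate ring
over $\BQ$ of the scheme $\mathrm{Hom}(\pi,\SL_2)$. By Bullock and
Przytycki--Sikora~\cite{Bu,PS}, for compact connected $W$,
\be
\label{classical}
\calS_\BQ(W)/h\;\cong\;\calO(\pi_1W)^{\SL_2},
\ee
where a link goes to the product of the negated traces of its components. We
write $\bar x$ for the image of a skein $x$.

Suppose that $\zeta^4$ has order $N$, and let $T_N(L)$ be the result of applying
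$T_N$ to each component of $L$. We need two results of
Bonahon--Wong~\cite{BW}, in the generality given by L\^e~\cite{Le}.
\begin{itemize}
\item[(C1)] The assignment $L\mapsto T_N(L)$ defines a linear map
$\calS_\varepsilon(W)\to\calS_\zeta(W)$, where $\varepsilon=\zeta^{N^2}$.
\item[(C2)] In $\calS_\zeta(W)$, passing a strand through a knot colored by
$T_N$ multiplies a skein by $\zeta^{2N}=\pm1$.
\end{itemize}

\subsection{A divisibility lemma}
\label{sub.div}

Both main proofs require skeins divisible by high powers of $t=A-\zeta$, where
$\zeta\in\Bbbk^\times$. Let $G_1,\dots,G_s$ be disjoint handlebodies in the
interior of $W$. For $I\subset\{1,\dots,s\}$ put
$W_I=W\setminus\bigcup_{i\in I}G_i$. Suppose that for all $I$ and $i\in I$ we
are given $\Bbbk[A^{\pm1}]$-linear maps
\[
\Theta_i:\calS_\Bbbk(W_I)\longrightarrow\calS_\Bbbk(W_{I\setminus i})
\]
which commute with each other and are \emph{transparent modulo $t$}. By this we
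mean that $\Theta_i(L-L')\in t\,\calS_\Bbbk(W_{I\setminus i})$ whenever the
links $L,L'\subset W_I$ are isotopic in $W_{I\setminus i}$. Let
$\Theta_I:\calS_\Bbbk(W_I)\to\calS_\Bbbk(W)$ be the composition of the
$\Theta_i$ for $i\in I$, and put
\[
\calF_k(W)=\sum_{|I|=k}\mathrm{Im}\,\Theta_I .
\]
This is a decreasing filtration with $\calF_0(W)=\calS_\Bbbk(W)$.

\begin{lemma}
\label{lem.div}
If $|I|=k\geq1$ and the image of $x\in\calS_\Bbbk(W_I)$ in $\calS_\Bbbk(W)$ is
divisible by $t$, then $\Theta_I(x)\in t\,\calF_{k-1}(W)$.
\end{lemma}

\begin{proof}
By general position, links and skein triples in $W$ can be pushed off the
$G_i$, and an isotopy can be made to cross their spines one at a time. Hence
$\calS_\Bbbk(W_I)\to\calS_\Bbbk(W)$ is onto, and its kernel is spanned by
differences $L-L'$ of links that are isotopic in $W_{I\setminus i}$ for some
$i\in I$. So $x$ is the sum of an element $tx'$ and a combination of such
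differences. Both $\Theta_I(tx')$ and $\Theta_{I\setminus i}\Theta_i(L-L')$ lie
in $t\,\calF_{k-1}(W)$.
\end{proof}

\subsection{The WRT invariant}
\label{sub.WRT}

The ring $\hab$ is a domain, and an element of it that vanishes at infinitely
many roots of unity of prime power order is zero~\cite{H1}. Hence
$\hL=\bigoplus_{j=0}^3A^j\,\hab$ is torsion-free over $\Lambda$. Moreover, an
element of $\hL$ is determined by its values at the $A_r$, because $A_r$ has
degree $4$ over $\BQ(A_r^4)$ when $r$ is a power of $2$.

By~\cite[Lem.2.2, Thm.2.4, Rem.2.5]{GL}, the image under $\vphi_M$ of a link
lies in a single summand $A^j\,\hab$, and $Z_r$ is the $\mathrm{SU}(2)$ WRT
invariant in its Kauffman bracket form, normalized by $Z_r(S^3,\emptyset)=1$.
At $A_r$ the associated TQFT~\cite{BHMV} is unitary, and a simple closed curve
on a surface acts by a Hermitian operator with eigenvalues among
\[
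\lambda_n=-2\cos(\pi n/r),\qquad 1\leq n\leq r-1.
\]
The next lemma is a variant of a well-known bound; see~\cite{Ga}.

\begin{lemma}
\label{lem.growth}
Let $J$ be a framed knot in a ZHS $Y$, with exterior $E$. There is a constant
$c$ with the following property. For each $x\in\calS_\BQ(E)$ there is $C_x$ such
that
\[
|Z_r(Y,x\cup f(J))|\leq C_x\,r^c\max_n|f(\lambda_n)|
\]
for all $r$ and all complex polynomials $f$. In particular $Z_r(Y,x)=O(r^c)$
for all $x\in\calS_\BQ(Y)$.
\end{lemma}

\begin{proof}
Choose a Heegaard splitting $Y=H\cup_\Sigma H'$, of genus $g$ say, in which $J$
is the core of a handle of $H$. Links in $E$ can be pushed into a collar of
$\Sigma$, so we may assume that $x$ is a multicurve on $\Sigma$. The framed knot
$J$ is isotopic in $H$ to a simple closed curve on $\partial H$. Thus the
left-hand side is $(\sum_n[n]^2)^{g/2}=O(r^{3g/2})$ times the modulus of a
matrix coefficient, between unit vectors, of the product of the operators of
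$x$ and $f(J)$. The norms of these are at most $2^{\#x}$ and
$\max_n|f(\lambda_n)|$.
\end{proof}

In particular $Z_r(Y,x\cup f(J))$ makes sense for any function $f$ on $[-2,2]$,
by interpolation at the $\lambda_n$. If $J$ has framing $0$, the surgery formula
reads
\be
\label{surgery}
Z_r(Y_b,x)=Z_r(Y,x\cup\omega_r(J)),\qquad
\omega_r(-2\cos\theta)=\exp\Big(ib\Big(\frac{r\theta^2}{2\pi}
-\frac{\pi}{2r}\Big)\Big),\quad 0\leq\theta\leq\pi .
\ee
Indeed, $Y_b$ is obtained by $\mp1$ surgery on $|b|$ parallels of $J$. When they
encircle a strand colored by $S_{n-1}$, the normalized Kirby colors of these
curves act by $b$ full twists, that is, by
$(-A_r)^{b(n^2-1)}=\omega_r(\lambda_n)$, whereas a curve colored by $f$ acts by
$f(\lambda_n)$.

\section{Surgery and asymptotics}
\label{sec.compare}

In this section we prove Theorem~\ref{thm.compare}. Let $E$ be the exterior of
$J$, let $\pi=\pi_1(E)$, and let $\mu,\ell\in\pi$ be the meridian and the
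longitude. We also write $\ell$ for the operator on $\calS_\BQ(E)$ that adds a
longitude near $\partial E$. We will construct skeins on which $\ell+2$ acts as
if it were divisible by $h^2$. This plays the role of Habiro's divisibility
theorem~\cite{H2}.

\subsection{A cutoff function}

Let $\fj$ and $\fl$ be the ideals of $\calO(\pi)$ generated by the entries of
$\rho(\mu)-1$ and of $\rho(\ell)-1$, where $\rho$ is the universal
representation. Thus $\calO(\pi)/\fj=\calO(\pi_1Y)$.

\begin{lemma}
\label{lem.e}
There is $e\in\calO(\pi)^{\SL_2}$ with $e\equiv1 \bmod\fj$ and $e\,\fl=0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the kernel of $\pi\to\pi_1(Y)$, which is the normal closure of
$\mu$, and let $\Gamma=\Gamma_1\supset\Gamma_2\supset\cdots$ be its lower
central series. We claim that $\ell\in\Gamma_n$ for all $n$.

Let $E'$ be $E$ cut along $F$. Then $\pi$ is generated by $\pi_1(E')$ and $\mu$,
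subject to the relations that $\mu$ conjugates one push-off of $\pi_1(F)$ to the
other. Both push-offs die in $\pi_1(Y)$. So the map $\pi_1(E')\to\pi_1(Y)$,
which is onto, extends to a homomorphism
$\vartheta:\pi\to\pi_1(Y)*\la\mu\ra$ with $\vartheta(\mu)=\mu$ and
$\vartheta(\ell)=1$. Choose a lift $\tilde g\in\pi_1(E')$ of each
$g\in\pi_1(Y)$, and let $\Delta\subset\Gamma$ be generated by the elements
$\tilde g\mu\tilde g^{-1}$. These map to a free basis of $\vartheta(\Gamma)$, so
$\vartheta:\Delta\to\vartheta(\Gamma)$ is an isomorphism. They also generate
$\Gamma/\Gamma_2$, and therefore the nilpotent group $\Gamma/\Gamma_n$. Write
$\ell=ww'$ with $w\in\Delta$ and $w'\in\Gamma_n$. Then
$\vartheta(w)\in\vartheta(\Gamma)_n$, so $w\in\Delta_n\subset\Gamma_n$. This
proves the claim.

By induction, $\rho(\Gamma_n)\equiv1\bmod\fj^n$. Hence
$\fl\subset\bigcap_n\fj^n$, and Krull's intersection theorem gives
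$1\in\mathrm{Ann}(\fl)+\fj$. Both of these ideals are $\SL_2$-stable, so
applying the Reynolds operator produces $e$.
\end{proof}

By~\eqref{classical}, $e$ is the class of a rational combination of links. For
any $s$, general position therefore gives disjoint handlebodies
$G_1,\dots,G_s$ in the interior of $E$ and skeins $y_i\in\calS_\BQ(G_i)$, each
of which has class $e$ in $\calS_\BQ(E)/h$. Put $\Theta_i(x)=y_i\cup x$. Modulo
$h$ a link depends only on the homotopy classes of its components, so these maps
are transparent modulo $h$. We use the resulting filtration $\calF_k$.

\subsection{The action of the longitude}

\begin{lemma}
\label{lem.ell}
For $4\leq k\leq s$ we have $(\ell+2)\,\calF_k(E)\subset h^2\calF_{k-4}(E)$.
\end{lemma}

\begin{proof}
We express $\ell+2$ through the square of an operator that gains one power of
$h$. Let $T\times[0,3]$ be a collar of $\partial E=T\times\{3\}$ disjoint from
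the $G_i$. Use coordinates $(\alpha,\beta,\sigma)$ on it, where
$(\alpha,\beta)\in\BR^2/\BZ^2$ and $\alpha$ runs along the longitude. Let $\tau$
be the boundary of the rectangle
$\{0\}\times[0,\frac12]\times[\frac12,\frac52]$, framed by that rectangle. Let
$E^+\subset E$ be the union of $E\setminus(T\times(2,3])$ and a thin tube around
$\tau$. It is a copy of $E$ with a 1-handle attached, and
$\pi_1(E^+)=\pi*\la\tau\ra$.

Choose smooth real functions $\chi_1(\beta)$ and $\chi_2(\sigma)$ such that
$\chi_1$ is $1$ near $0$ and $0$ near $\frac12$, while $\chi_2$ is $0$ near $1$
and $1$ near $2$. The diffeomorphism
\[
(\alpha,\beta,\sigma)\longmapsto
(\alpha+\chi_1(\beta)\chi_2(\sigma),\beta,\sigma)
\]
of $T\times[1,2]$ is the identity near $T\times\{1\}$ and near both feet of the
handle. So it extends by the identity to a diffeomorphism $\sD$ of $E^+$. On the
fundamental group, $\sD$ fixes $\pi$ and sends $\tau$ to $\ell\tau$, for
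suitable orientations. Hence for any skein $x$ in $E^+$ the class of $\sD x-x$
lies in $\fl\,\calO(\pi_1E^+)$, and is killed by $e$.

The maps $\Theta_i$ are also defined for $E^+$, and commute with $\sD$. If
$|I|=k\geq2$ and $i\in I$, then
\[
(\sD-1)\Theta_I(x)=\Theta_{I\setminus i}\big(y_i\cup(\sD x-x)\big),
\]
and we have just seen that $y_i\cup(\sD x-x)$ vanishes in $\calS_\BQ(E^+)/h$.
Lemma~\ref{lem.div} gives $(\sD-1)\calF_k(E^+)\subset h\,\calF_{k-2}(E^+)$.
Since $\sD+\sD^{-1}-2=\sD^{-1}(\sD-1)^2$, we get
\be
\label{D2}
(\sD+\sD^{-1}-2)\,\calF_k(E^+)\subset h^2\calF_{k-4}(E^+).
\ee

Now take $w\in\calF_k(E)$, represented away from the collar. Apply~\eqref{D2} to
$w\cup\tau\in\calF_k(E^+)$ and include $E^+$ in $E$, which respects the
filtrations. In $E$ the knot $\tau$ is trivial. The knot $\sD\tau$ is a
$(1,1)$-curve on the boundary of the solid torus swept out by the rectangle in
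the $\alpha$-direction. So it is isotopic in the collar to the longitude, with
some framing $j$. The reflection $\alpha\mapsto-\alpha$ of the collar takes
$\sD\tau$ to $\sD^{-1}\tau$, which is therefore the longitude with framing $-j$.
Thus
\[
\big((-A^3)^j+(-A^3)^{-j}\big)\,\ell w-2\delta w\in h^2\calF_{k-4}(E).
\]
Modulo $h^2$ the first coefficient is $2$ and $\delta$ is $-2$. As $w$ and
$\ell w$ lie in $\calF_k(E)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.compare}}

Let $c$ be as in Lemma~\ref{lem.growth}. Fix a positive integer $m\geq c-d+1$,
and put $s=4m$, $G=\bigcup G_i$ and $y=y_1\cup\dots\cup y_s$. The skein
$w=y\cup L$ lies in $\calF_s(E)$, so Lemma~\ref{lem.ell} gives
\be
\label{ellj}
(\ell+2)^jw\in h^{2j}\calS_\BQ(E),\qquad 0\leq j\leq m.
\ee

Expand the function $\omega_r$ of~\eqref{surgery} at $z=-2$:
\[
\omega_r(z)=\sum_{j<m}\omega_{r,j}\,(z+2)^j+(z+2)^m\tilde\omega_r(z).
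\]
Since $\theta^2$ is a smooth function of $z=-2\cos\theta$ on $[-2,0]$, the
$j$-th derivative of $\omega_r$ is $O(r^j)$ uniformly there. Hence
$\omega_{r,0}=1+O(r^{-1})$, $\omega_{r,j}=O(r^j)$, and
$\tilde\omega_r=O(r^m)$ uniformly on $[-2,0]$. The last estimate also holds on
$[0,2]$, where $z+2\geq2$ and $|\omega_r|=1$. By~\eqref{surgery},
\[
Z_r(Y_b,w)=\sum_{j<m}\omega_{r,j}\,Z_r\big(Y,(\ell+2)^jw\big)
+Z_r\big(Y,(\ell+2)^mw\cup\tilde\omega_r(J)\big).
\]
We have $h(A_r)=O(r^{-1})$. By~\eqref{ellj} and the hypothesis, the $j$-th term
of the sum is $O(r^{d-j})$. By~\eqref{ellj} and Lemma~\ref{lem.growth}, the last
term is $O(r^{c-m})=O(r^{d-1})$. Finally, $e\equiv1\bmod\fj$ implies that
$w-L\in h\,\calS_\BQ(Y)$. So the term $j=0$ is $Z_r(Y,L)+O(r^{d-1})$. \qed

\medskip
We record for later use that $\bar y=e^s$ takes the value $1$ on representations
of $\pi$ that kill $\mu$, and the value $0$ on those that do not kill $\ell$.

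\section{Hyperbolic homology spheres}

In this section we prove Theorem~\ref{thm.hyp}. Let $P$ be the Poincar\'e sphere
and let $Y=P\#P$.

\subsection{Denominators in a connected sum}

\begin{lemma}
\label{lem.PP}
There are a real number $d$, a sequence $(z_r)$ that is not $O(r^{d-1})$, and a
link $L\cup K\subset Y$ with $K$ a knot, such that $Z_r(Y,x)=O(r^d)$ for all
skeins $x$, and
\[
Z_r(Y,L\cup S_m(K))=\frac{z_r}{m+1}+O(r^{d-1})\qquad\text{for each even } m\geq0.
\]
\end{lemma}

\begin{proof}
Let $a_0$ be the infimum of the exponents $a$ such that $Z_r(P,x)=O(r^a)$ for
all $x$. Lemma~\ref{lem.growth} shows that $a_0<\infty$. By
Lawrence--Zagier~\cite{LZ}, $|Z_r(P,\emptyset)|$ grows like $r^{3/2}$, so
$a_0\geq1$. Put $a=a_0+\frac14$, and choose a link $L_0$ such that $Z_r(P,L_0)$
is not $O(r^{a-1/2})$.

The group $\pi_1(P)$ is the binary icosahedral group. As it is finite, its
character scheme is reduced. It has three points, the trivial character and the
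characters of two faithful representations. Since $P$ is $\pm1$ surgery on a
trefoil in $S^3$, Theorem~\ref{thm.compare} gives $y_0\in\calS_\BQ(P)$ with
$Z_r(P,y_0)=1+O(r^{-1})$. A representation of $\pi_1(P)$ that kills the
longitude of the trefoil also kills its meridian, and is trivial. So $\bar y_0$
is $1$ at the trivial character and $0$ at the other two.

Let $K_0\subset P\setminus L_0$ be a knot representing an element of order $4$.
Its trace is $0$ in both faithful representations, and $S_m(0)=(-1)^{m/2}$ for
even $m$. By~\eqref{classical},
\[
L_0\cup S_m(K_0)-(-1)^{m/2}L_0\in\BQ\,y_0+h\,\calS_\BQ(P).
\]
Since $a\geq1$, it follows that
\be
\label{Pm}
Z_r(P,L_0\cup S_m(K_0))=(-1)^{m/2}Z_r(P,L_0)+O(r^{a-1}).
\ee

Put $d=2a$ and $z_r=Z_r(P,L_0)^2$. Let $L$ consist of a copy of $L_0$ in each
summand of $Y$, and let $K=K_0\#K_0$. For even $m\leq r-2$, the connected sum
formula gives
\[
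Z_r(Y,L\cup S_m(K))=Z_r(P,L_0\cup S_m(K_0))^2/[m+1].
\]
Together with~\eqref{Pm}, this proves the second assertion.

For the first, cut a link in $Y$ along the separating sphere into tangles $x_1$
and $x_2$. For large $r$, the crossingless matchings of their endpoints form a
basis of the TQFT space of the marked sphere. The Gram matrix $B$ of this basis
has entries in $\Lambda$, and its determinant is, up to sign, a product of
integer powers of quantum integers. So $B$ is invertible at $A=-1$, and
\[
Z_r(Y,x_1\cup x_2)=\sum_{\alpha,\beta}B^{-1}_{\alpha\beta}(A_r)\,
Z_r(P,x_1\cup\alpha)\,Z_r(P,x_2\cup\beta)=O(r^{2a}). \qedhere
\]
\end{proof}

\subsection{The surgery curve}

Surgery on hyperbolic null-homotopic knots was used by
Boileau--Wang~\cite{BoW} to construct degree one maps. We need a small
refinement of their construction.

\begin{lemma}
\label{lem.J}
There is a hyperbolic knot $J\subset Y$ with a Seifert surface $F$ such that
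$\pi_1(F)\to\pi_1(Y)$ is trivial.
\end{lemma}

\begin{proof}
A compact orientable 3-manifold with nonempty boundary, other than a ball, is
called excellent if it is irreducible and boundary-irreducible, and all its
incompressible annuli and tori are boundary-parallel. We use two results of
Myers~\cite[Thm.1.1, Lem.2.1]{My}.
\begin{itemize}
\item[(M1)] A nonempty proper 1-manifold in a compact connected orientable
3-manifold that meets each boundary sphere in at least two points is homotopic,
relative to its endpoints, to one with excellent exterior.
\item[(M2)] A manifold is excellent if cutting it along a proper connected
surface of negative Euler characteristic gives an excellent manifold in which
the copies of the surface, and the rest of the boundary, are incompressible.
\end{itemize}
Apply (M1) to two boundary-parallel arcs in the complement of a ball in $Y$. The
ball and a neighborhood of the resulting arcs form a genus two handlebody $H$
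with excellent exterior, and $\pi_1(H)\to\pi_1(Y)$ is trivial. Write
$H=F\times[-1,1]$ with $F$ a one-holed torus, and let
$J=\partial F\times\{0\}$. Cutting the exterior of $J$ along $F$ gives the
exterior of $H$. Its incompressible boundary is the union of two copies of $F$
and an annulus, all $\pi_1$-injective. By (M2) the exterior of $J$ is excellent,
so it is hyperbolic by Thurston's theorem~\cite{Th}.
\end{proof}

By the hyperbolic Dehn surgery theorem~\cite{Th}, the homology spheres $Y_b$ are
hyperbolic for large $|b|$, and their volumes converge to that of $Y\setminus J$
while staying strictly below it. So infinitely many of them are distinct.

\subsection{Proof of Theorem~\ref{thm.hyp}}

We show that every $M=Y_b$ has the stated property. Take $d$, $z_r$, $L$ and $K$
from Lemma~\ref{lem.PP}, take $y$ and $G$ from Theorem~\ref{thm.compare}, and
isotope $L\cup K$ off $J\cup G$. Choose a positive integer $D$ such that $Dy$ is
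an integral skein, and put
\[
u_m=\vphi_M(Dy\cup L\cup S_m(K))\in V_M.
\]
Then
\be
\label{um}
u_m(A_r)=\frac{D}{m+1}\,z_r+O(r^{d-1})\qquad\text{for each even } m.
\ee

By Belletti--Detcherry~\cite[Cor.1.7]{BD}, every element of the skein module of
a knot exterior is annihilated by a nonzero element of the skein algebra of the
boundary torus. Apply this to $Dy\cup L$ in the exterior of $K\subset M$. The
action of that algebra on the skeins $S_m(K)$ (see~\cite{FG}) turns the relation
into a recursion
\be
\label{rec}
\sum_{j=0}^k a_j(A,A^m)\,u_{m+j}=0\qquad(m\gg0),
\ee
with $a_j\in\BZ[A^{\pm1},X^{\pm1}]$ and $a_k\neq0$.

Suppose that $V_M\otimes_\Lambda R$ is finitely generated over
$R=\BQ[A^{\pm1},1/g]$. It is torsion-free over a principal ideal domain, so it
has a basis $f_1,\dots,f_n$, which we may take in $V_M$. Write
$u_m=\sum_ic_{m,i}f_i$ with $c_{m,i}\in R$. Each sequence $(c_{m,i})_m$
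satisfies~\eqref{rec}.

Let $|\cdot|_p$ be the $p$-adic Gauss norm on $\BQ(A)$. For large $m$, the
nonzero coefficients of $a_k(A,A^m)$ are those of $a_k(A,X)$. Choose an odd
prime $p$ that divides neither these coefficients nor $g(1)$, and such that
$|c_{m,i}|_p\leq1$ for the finitely many initial terms of the recursion. Then
$|c_{m,i}|_p\leq1$ for all $m$, by induction. Therefore
\[
c_{m,i}\in\BZ_{(p)}[A^{\pm1},1/g]\subset\BZ_{(p)}[[h]].
\]

Let $\mathcal V$ be the complex vector space of sequences indexed by $r$, modulo
those that are $O(r^{d-1})$. By Lemma~\ref{lem.growth} there is $j_0$ such that
$(h^{j_0}f_i)(A_r)=O(r^{d-1})$ for all $i$. Expanding $c_{m,i}$ in $h$, we see
that the classes of all the sequences $u_m(A_r)$ lie in the
$\BZ_{(p)}$-submodule of $\mathcal V$ generated by the finitely many sequences
$(h^jf_i)(A_r)$ with $j<j_0$. By~\eqref{um} with $m=p^\nu-1$, this finitely
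generated torsion-free module contains $p^{-\nu}D\,(z_r)$ for every $\nu$. This
is impossible, since $(z_r)\neq0$ in $\mathcal V$. \qed

\section{The splice of two trefoils}

In this section we prove Theorem~\ref{thm.splice}. The splice $M$ is obtained by
tying the same trefoil in both components of the Hopf link and performing
$0$-surgery on both. Reversing the orientation replaces $A$ by $A^{-1}$, so we
may take the trefoil with Jones polynomial $q^{-1}+q^{-3}-q^{-4}$. Let $\gamma$
be a $0$-framed meridian of the first component. The inverse of the linking
matrix has zero diagonal, so $\gamma$ is also $0$-framed in $M$.

\subsection{Highly divisible skeins}

\begin{lemma}
\label{lem.Q}
There is a polynomial $Q$ with $Q(-2)\neq0$ that vanishes at $\xi+\xi^{-1}$
whenever $\xi^{35}=-1$ and $\xi\neq-1$, and such that $Q(-\gamma)=0$ in both
$\calS_{-1}(M)$ and $\calS_1(M)$.
\end{lemma}

\begin{proof}
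The group $\pi_1(M)$ is generated by two trefoil groups, with peripheral pairs
$(\mu_i,\ell_i)$ subject to $\ell_1\mu_2=\ell_2\mu_1=1$, and $\gamma$ represents
$\mu_1$. Let $\rho$ be a representation in $\SL_2(\BC)$. Suppose that it is
reducible on one trefoil group, say the first. Then it kills $\ell_1$, which
lies in the second commutator subgroup. So it kills $\mu_2$, hence $\ell_2$,
hence $\mu_1$, and $\rho$ is trivial.

Otherwise $\rho$ is irreducible on both copies of $\la a,b\mid a^2=b^3\ra$, and
sends $a^2$ to $-1$. This means that
$\rho(\ell_i\mu_i^{6\epsilon})=-1$, with the same sign $\epsilon=\pm1$ for
$i=1,2$. Thus $\rho(\mu_2)=-\rho(\mu_1)^{6\epsilon}$ and
$\rho(\mu_1)=-\rho(\mu_2)^{6\epsilon}$, so $\rho(\mu_1)^{35}=-1$. In particular
$\rho(\mu_1)$ is diagonalizable. It is not central, so its trace is not $-2$.

By~\eqref{classical} and the Nullstellensatz, a power $Q$ of
$(z-2)\prod_\xi(z-\xi-\xi^{-1})$, where $\xi^{35}=-1\neq\xi$, satisfies
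$Q(-\gamma)=0$ in $\calS_{-1}(M)$. Multiplying each link by $-1$ to the power of
its total framing in $M$ gives an isomorphism
$\calS_{-1}(M)\cong\calS_1(M)$~\cite{Ba}, and this fixes the parallels of
$\gamma$.
\end{proof}

Fix a root of unity $\zeta$, and let $N$ be the order of $\zeta^4$. We call
$\zeta$ \emph{normalized} if $N$ is even or $\zeta^N=-1$. Every root of unity
becomes normalized after multiplication by a power of $i$. For normalized
$\zeta$,
\[
\eta:=\zeta^{2N}=(-1)^{N+1},\qquad \varepsilon=\zeta^{N^2}=\pm1 .
\]

\begin{lemma}
\label{lem.Qk}
If $\zeta$ is normalized, then
$Q(-T_N(\gamma))^k\in(A-\zeta)^{\lfloor k/2\rfloor}\calS_\BC(M)$ for all $k$.
\end{lemma}

\begin{proof}
Let $G_1,\dots,G_k$ be disjoint neighborhoods of parallels
$\gamma_1,\dots,\gamma_k$ of $\gamma$. For a link $L$ put
\[
\Theta_i(L)=Q\big(-\eta^{\lk(\gamma_i,L)}\,T_N(\gamma_i)\big)\cup L,
\]
with linking numbers taken in $M$ modulo $2$. These maps are well defined
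because the skein relations preserve homology classes modulo $2$. They commute
because $\lk(\gamma_i,\gamma_j)=0$, and they are transparent modulo $t=A-\zeta$
by (C2).

Fix $L$. By (C1) for $M\setminus L$, the assignment
$L'\mapsto\eta^{\lk(L',L)}\,T_N(L')\cup L$ defines a linear map
$\calS_\varepsilon(M\setminus L)\to\calS_\zeta(M)$. By (C2) it is unchanged when
$L'$ passes through $L$, so it factors through $\calS_\varepsilon(M)$. It sends
$Q(-\gamma)=0$ to $\Theta_i(L)$. So the image in $\calS_\BC(M)$ of any
$\Theta_i(x)$ is divisible by $t$. Applying Lemma~\ref{lem.div} to
$\Theta_{I\setminus i}(\Theta_ix)$ gives $\calF_j(M)\subset t\,\calF_{j-2}(M)$
for $j\geq2$. It remains to note that
$Q(-T_N(\gamma))^k=\Theta_{\{1,\dots,k\}}(\emptyset)\in\calF_k(M)$.
\end{proof}

\subsection{A $q$-difference equation}

Let $J_n$ be the $n$-th colored Jones polynomial of our trefoil, normalized to
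be $1$ for the unknot, and let $f(n)=\{n\}J_n$. We extend $f$ to an odd function
on $\BZ$. Morton's formula~\cite{Mo} can be written as
\[
f(n)=(-1)^nq^{\frac{23}{24}-\frac{3n^2}{2}}\sum_{0<k<6n}
\Big(\frac{12}{k}\Big)q^{k^2/24}\qquad(n\geq0),
\]
where $(\frac{12}{\cdot})$ is the Kronecker symbol. It yields
\be
\label{trefoil}
f(n+1)+v^{-6n-3}f(n)=v^{1-n}-v^{-1-5n}
\ee
for $n\geq0$, and then for all $n$ since $f$ is odd. Habiro's cyclotomic
expansion~\cite{H2} reads
\[
f(n)=\sum_{j\geq0}c_j\,\sigma_j(v^n),\qquad
\sigma_j(X)=\prod_{i=-j}^j(v^iX-v^{-i}X^{-1}),\qquad c_j\in\BZ[q^{\pm1}].
\]
Every value $\sigma_j(v^n)$ is divisible by $(q;q)_{2j+1}$. Put
$f_k=\sum_{j<k}c_j\sigma_j\in\Lambda[X^{\pm1}]$.

We use a two-variable form of the Laplace transform of~\cite{BBL}. Define a
symmetric $\Lambda$-bilinear form on $\Lambda[X^{\pm1}]$ by
$\la X^a,X^b\ra=v^{ab}$, so that $\la p,X^b\ra=p(v^b)$. Any pairing with
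$X^a\sigma_j$ is divisible by $(q;q)_{2j+1}$, so the limits
\[
u(a,b)=\lim_{k\to\infty}\la X^af_k,X^bf_k\ra\in\hL
\]
exist. They satisfy $u(a,b)=u(b,a)$.

\begin{lemma}
\label{lem.u}
For all integers $m$ we have $\{1\}\,\vphi_M(T_m(-\gamma))=u(m,0)$, and
\[
u(m+35,0)\equiv-v^{6m+105}\,u(m,0)\pmod\Lambda .
\]
\end{lemma}

\begin{proof}
Color the surgery link by $S_{n_1-1}$ and $S_{n_2-1}$. Its bracket is
$(-1)^{n_1+n_2}[n_1n_2]J_{n_1}J_{n_2}$, and adding $T_m(-\gamma)$ multiplies it
by $v^{mn_1}+v^{-mn_1}$. The linking matrix has signature $0$, and at $A_r$ we
have $\sum_{n=1}^{r-1}[n]^2=-2r/\{1\}^2$. Thus
\begin{align*}
\{1\}\,Z_r(M,T_m(-\gamma))
&=-\frac1{2r}\sum_{n_1,n_2=1}^{r-1}
f(n_1)f(n_2)\{n_1n_2\}(v^{mn_1}+v^{-mn_1})\\
&=\frac1{2r}\sum_{n_1,n_2\bmod2r}f(n_1)f(n_2)\,v^{mn_1-n_1n_2},
\end{align*}
because at $A_r$ the function $f$ is odd and $2r$-periodic. There
$f(n)=f_k(v^n)$ for $k\geq r$, and
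$\frac1{2r}\sum v^{an_1+bn_2-n_1n_2}=v^{ab}$. So the last expression is the
value of $u(m,0)$ at $A_r$. By Section~\ref{sub.WRT}, this proves the first
assertion.

By~\eqref{trefoil}, all values at $X=v^n$ of
\[
f_k(vX)+v^{-3}X^{-6}f_k(X)-vX^{-1}+v^{-1}X^{-5}
\]
are divisible by $(q;q)_{2k+1}$. Also $\la p,Xp'\ra=\la p(vX),p'\ra$, and
$\lim_k\la X^a,X^bf_k\ra=v^{ab}f(a)$ lies in $\Lambda$. Hence
\[
u(a,b+1)\equiv-v^{a-3}u(a-6,b)\pmod\Lambda .
\]
Six applications give $u(a,6)\equiv v^{6a-108}u(a-36,0)$. One application with
the arguments exchanged gives $u(a,6)\equiv-v^3u(a-1,0)$. Now take $a=m+36$.
\end{proof}

\begin{lemma}
\label{lem.irr}
The elements $1$ and $u(0,0)$ of $\hL$ are linearly independent over $\Lambda$.
\end{lemma}

\begin{proof}
Substitute $A=e^{\hbar/2}$. It suffices to show that the Taylor series of
$u(0,0)$ in $\hbar$ diverges. Since $\sigma_j(e^s)\in(s,\hbar)^{2j+1}$, the
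series $f_k(e^s)$ converge to some $\tilde f\in\BQ[[s,\hbar]]$, and
\[
u(0,0)=e^{\hbar\,\partial_s\partial_{s'}}\tilde f(s)\tilde f(s')\big|_{s=s'=0}.
\]
By~\eqref{trefoil}, the equation
\be
\label{formal}
\tilde f(s+\hbar)+e^{-6s-3\hbar}\tilde f(s)=e^{\hbar-s}-e^{-\hbar-5s}
\ee
holds on every line $s=n\hbar$, and hence identically. It determines $\tilde f$
order by order in $\hbar$, because $1+e^{-6s}$ is invertible.

Put $\Psi(s)=\sinh2s/\cosh3s$ and $U=e^{\hbar\partial_s^2/12}$. We have
$(1+e^{-6s})\Psi=e^{-s}-e^{-5s}$, and
$U(e^{-ks}p)=e^{-ks+k^2\hbar/12}\,(Up)(s-k\hbar/6)$ for every series $p$. Apply
$U$ to the first identity and replace $s$ by $s+\hbar$. This shows that
$e^{23\hbar/12}\,U\Psi$ solves~\eqref{formal}, and so equals $\tilde f$.
Therefore
\be
\label{ohtsuki}
e^{-23\hbar/6}\,u(0,0)=\sum_{n\geq0}\frac{\hbar^n}{n!}
\Big(\tfrac1{12}\partial_s^2+\partial_s\partial_{s'}
+\tfrac1{12}\partial_{s'}^2\Big)^n\Psi(s)\Psi(s')\Big|_{s=s'=0}.
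\ee
The function $-i\Psi(is)=2\tan s\sec s/(1-3\tan^2s)$ has nonnegative Taylor
coefficients. So when the $n$-th power in~\eqref{ohtsuki} is expanded, all
nonzero terms have the same sign. The coefficient of $\hbar^n$ thus has modulus
at least $n!\,(\Psi^{(n)}(0)/n!)^2$. Since $\Psi$ has a finite radius of
convergence, \eqref{ohtsuki} diverges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.splice}}

By Lemma~\ref{lem.irr} there is a $\BQ(A)$-linear functional
$\alpha:\hL\otimes_\Lambda\BQ(A)\to\BQ(A)$ with $\alpha(1)=0$ and
$\alpha(u(0,0))=1$. Put $\psi=\{1\}\,\alpha\circ\vphi_M$, extended linearly to a
map $\calS_\BC(M)\to\BC(A)$, and let $\psi_m=\psi(T_m(-\gamma))$. Iterating
Lemma~\ref{lem.u}, we get
\be
\label{psi}
\psi_0=1,\qquad\psi_{m+35k}=(-1)^kv^{6mk+105k^2}\psi_m .
\ee

Suppose that $V_M\otimes_\Lambda\BQ[A]_{(\Phi)}$ is finitely generated, and let
$\zeta$ be a root of $\Phi$. Then the localization of $V_M\otimes\BC$ at
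$A=\zeta$ is finitely generated. The module $V_M\otimes\BC$ is preserved by
$A\mapsto iA$, since each link maps to a single summand $A^j\,\hab$. So we may
assume that $\zeta$ is normalized. Finite generation bounds the order of the
poles at $\zeta$ of the values of $\psi$. Write $A=\zeta e^{\hbar/2}$, and embed
$\BC(A)$ in $\BC((\hbar))$. Lemma~\ref{lem.Qk} then implies that
\be
\label{tozero}
\psi\big(Q(-T_N(\gamma))^k\big)\longrightarrow0\quad\text{in }\BC((\hbar))
\quad\text{as }k\to\infty .
\ee
We will see that this contradicts~\eqref{psi}.

We have $-T_N(\gamma)=\eta\,T_N(-\gamma)$. Put
$\phi_j=\psi(T_j(-T_N(\gamma)))=\eta^j\psi_{jN}$, and let $\sT$ be the shift
operator on sequences indexed by $j\in\BZ$. Then
\be
\label{shift}
2\,\psi\big(Q(-T_N(\gamma))^k\big)=\big(Q(\sT+\sT^{-1})^k\phi\big)_0 .
\ee
Let $n=35/\gcd(35,N)$ and $N'=N/\gcd(35,N)$, so that $nN=35N'$. Take $m=jN$ and
$k=N'$ in~\eqref{psi}. Since $v^N=\eta e^{N\hbar}$, $n$ is odd and
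$N'\equiv N\bmod2$, we find
\[
\phi_{j+n}=\eta\,(-\eta)^{N'}e^{3NN'(2j+n)\hbar}\phi_j
=-e^{3NN'(2j+n)\hbar}\phi_j .
\]
With $\kappa=3NN'/n$, the sequence $e^{-\kappa j^2\hbar}\phi_j$ therefore
changes sign under $j\mapsto j+n$. Hence
\[
\phi=\sum_{\xi^n=-1}a_\xi\,\phi^{(\xi)},\qquad
\phi^{(\xi)}_j=\xi^je^{\kappa j^2\hbar},\qquad
a_\xi=\frac1n\sum_{j=0}^{n-1}\xi^{-j}(A/\zeta)^{-6NN'j^2/n}\phi_j .
\]
The integer $n$ is squarefree and prime to $6NN'$. So in the last sum the
exponent of $A/\zeta$ is an integer only for $j=0$. All $\phi_j$ lie in
$\BC(A)$, we have $\phi_0=1$, and $(A/\zeta)^{1/n}$ has degree $n$ over
$\BC(A)$. It follows that $a_{-1}\neq0$.

If $\xi\neq-1$, then $Q(\xi+\xi^{-1})=0$. Modulo any fixed power of $\hbar$, the
sequence $\phi^{(\xi)}$ is $\xi^j$ times a polynomial in $j$, and so is killed
by a large power of $Q(\sT+\sT^{-1})$. Thus the contribution of such $\xi$
to~\eqref{shift} tends to $0$. The contribution of $\xi=-1$ is
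$a_{-1}\,(Q(-2)^k+O(\hbar))$. Its order in $\hbar$ does not depend on $k$,
because $Q(-2)\neq0$. This contradicts~\eqref{tozero} and proves the first
assertion of the theorem.

For the second, any ring $R$ between $\BQ[A^{\pm1}]$ and $\BQ(A)$ is a
localization of $\BQ[A^{\pm1}]$. If some $1-q^n$ is not a unit of $R$, then
$R\subset\BQ[A]_{(\Phi)}$ for a cyclotomic polynomial $\Phi$. By the first
assertion, $V_M\otimes_\Lambda R$ is then not finitely generated. \qed

\end{document}
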